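\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Voting with Random Proposers:\\ Agenda Chaos Is Contained in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
With several policy dimensions, a Condorcet winner rarely exists, and a single agenda setter can often lead even sophisticated voters to her favorite policy. We show that drawing proposers at random contains this power. Consider any electorate with quadratic preferences in the unit ball of $\R^d$, and let $r$ be the radius of its yolk, which measures how far it is from having a Condorcet winner. In every Markov equilibrium of Voting with Random Proposers, and from every status quo, $O(d\log(1/r))$ rounds bring the outcome within $O(d\,r\log(1/r))$ of the center of the yolk as $r\to0$. A second bound, $O(r^{1/3})$, holds in all dimensions at once. Both bounds are tight up to universal constants, the first for every $d\ge5$. If a Condorcet winner exists, the outcome converges to it for all strongly concave Lipschitz utilities, and this conclusion is stable under perturbations of preferences. The upper bounds persist, with larger constants, when an arbitrary chair makes all but a small fraction of the proposals.
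\end{abstract}

\section{Introduction}

Budgets, bills and protocol upgrades combine many issues, and assemblies settle them through sequences of majority votes. This practice is open to manipulation. With more than one policy dimension, a Condorcet winner exists only under special symmetry conditions \citep{Plott}. Once they fail, however slightly, a chain of majority votes leads from any policy to any other \citep{McK76}. Foresight does not protect the voters. \citet{ABBC} show that an agenda setter who proposes in real time before a deadline generically obtains her favorite policy, at least approximately, in spatial problems with three or more dimensions.

\citet{GV} suggest a remedy, Voting with Random Proposers (VRP). A member chosen by lot challenges the standing alternative in each of $T$ rounds, and the survivor of the last vote is implemented. They prove that VRP quickly selects the median when policies lie on a line, utilities are quadratic, and the distribution of peaks satisfies two conditions on its skewness. On a line, however, majority rule has no cycles to exploit. They leave more general preference domains as an open problem.

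We determine how well VRP performs in the multidimensional spatial model, for arbitrary finite or infinite electorates. The benchmark is the \emph{yolk}, the smallest ball that meets all median hyperplanes. Its radius $r$ is zero exactly when there is a median in all directions, and it is small in large samples from symmetric populations. Normalize peaks and policies to lie within distance one of its center $c$. We obtain three results.

First, the outcome stays near $c$, however long the game lasts. After sufficiently many rounds, its root mean squared distance from $c$ is at most a universal constant times
\[
\min\big\{\,r^{1/3},\ \ d\,r\log(1/r)+d^{3/2}r\,\big\}.
\]
For the second term, $O(d\log(1/r))$ rounds are enough. No symmetry, density or genericity condition is imposed. Second, the exponent $1/3$ and the leading term $d\,r\log(1/r)$ cannot be improved. In particular, the natural guess that outcomes lie within a fixed multiple of $r$, as the uncovered set does, is false. Third, when a Condorcet winner exists, the mean squared distance from it is $O(1/T)$ for general strongly concave Lipschitz utilities in any dimension. Small perturbations of preferences, which may destroy the Condorcet winner, then have small effects uniformly over long horizons.

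The upper bounds require only that a fixed fraction $\gamma>0$ of the proposals be assigned by lot. A chair with any objective may make the rest. Thus a legislature need not abolish its agenda setter to deny her dictatorial power.

Two forces are at work. Majority cycles allow each additional round to push the outcome up to $2r$ away from the center. Random recognition averages the continuation lotteries, so the gain that a proposer can secure from a biased status quo shrinks, while the risk attached to it remains. Our proofs show that averaging prevails before the drift has grown large. From then on, adding rounds cannot make the worst case any worse.

\section{Relation to Literature}

The closest paper is \citet{GV}, whose procedure and voting refinement we adopt. Their one-dimensional analysis gives explicit strategies and exact implementation. We bound all Markov equilibria without computing them. \citet{AE} study iterated majority voting with a deadline over finitely many alternatives, and ask when payoffs become independent of the initial state. \citet{ABBC} analyze the case of a single proposer, which corresponds to $\gamma=0$ below. \citet{BRR} show that a known last proposer can be a near-dictator in distributive problems.

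The yolk is due to \citet{FMP} and \citet{McK86}. The former study a Markov process with sincere voters and non-strategic proposals. The latter shows that the uncovered set lies within $4r$ of the center, which limits what a fixed agenda can achieve against sophisticated voters \citep{SW}. That one sincere vote moves policy outward by at most $2r$ is classical; see \citet{FGM}. Lemma~\ref{lem:step}(i) is its version for lotteries, and for $r=0$ it reflects an observation of \citet{BD06}. These results give no bound that is uniform in the number of rounds when proposals are chosen strategically in real time.

In legislative bargaining, convergence to the median or the core is known in several infinite-horizon models \citep{Baron,BD00,CD}. \citet{DK} prove that long-run policies are near the core when the model is near a canonical spatial one. Their theorem is a qualitative counterpart of ours for stationary equilibria with shocks. Away from such cases, dynamic bargaining can be extreme \citep{Kal} or indeterminate \citep{AD}. \citet{BH} find numerically that longer horizons make outcomes more central in a two-dimensional example with flow payoffs. \citet{Fain} study a different protocol, in which random pairs of agents bargain on a median graph. We know of no earlier bound, in terms of the yolk and uniform in the horizon, for a game with random strategic proposers and an evolving status quo.

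The proof of Theorem~\ref{thm:dim} borrows three ideas. It normalizes voters by an evolving ellipsoid, as in \citet{Tyler} and \citet{Forster}. It measures progress by a determinant, as in the ellipsoid method and the elliptical potential lemma \citep{APS}. Finally, Lemma~\ref{lem:sym} is a quantitative relative of the fact that a nonatomic distribution with a median in all directions is angularly symmetric \citep{RS}.

\section{The Model}

The alternatives form a Borel set $X\subseteq\R^d$. The electorate is a commonly known Borel probability measure $F$ on $\R^d$. It may be a continuum or the uniform distribution on finitely many peaks. Except in Theorem~\ref{thm:gen}, a voter of type $\theta$ has utility $u_\theta(x)=-|x-\theta|^2$, where $|\cdot|$ is the Euclidean norm. Lotteries are evaluated by expected utility.

\begin{assumption}\label{a:yolk}
There are $c\in X$ and $r\in[0,1]$ such that $X$ and the support of $F$ lie in the closed unit ball around $c$, and
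\[
F\{\theta: e\cdot(\theta-c)\ge b\}<\tfrac12\qquad\text{for every unit vector $e$ and every $b>r$.}
\]
\end{assumption}

The inequality says that the ball of radius $r$ around $c$ meets every median hyperplane. Every bounded problem satisfies the assumption after rescaling, so its role is to name the parameters. If the center of the yolk is feasible, we may take it as $c$ and its radius as $r$. Otherwise we take a feasible point nearby and add its distance from the center to $r$. If $r=0$, then $c$ is the Condorcet winner.

We place the origin at $c$. For every vector $e$, Assumption~\ref{a:yolk} gives
\begin{equation}\label{eq:yolk}
F\{\theta\cdot e\ge b\}\ge\tfrac12\ \Longrightarrow\ b\le r|e|,
\qquad\text{and}\qquad
F\{\theta\cdot e>r|e|\}\le\tfrac12 .
\end{equation}

\subsubsection*{Voting with Random Proposers}

Fix $T\ge1$, an initial status quo in $X$, and $\gamma\in(0,1]$. In each round, independently of the past, the proposer is drawn from $F$ with probability $\gamma$. Otherwise a chair proposes. The proposal replaces the status quo if at least half of the electorate votes for it. Payoffs depend only on the winner $w^T$ of round $T$. The procedure of \citet{GV} is the case $\gamma=1$.

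\subsubsection*{Equilibrium concept}

Strategies are measurable and Markov. They depend on the round, the status quo, the agent's type and, for votes, the proposal. Proposals may be randomized. Voters are sophisticated: they compare the two continuation lotteries as if pivotal, and support the proposal when indifferent. Proposers drawn from $F$ propose optimally. The chair may follow any Markov strategy. We call such a profile an \emph{equilibrium}. For finite $X$, one exists by backward induction. Our bounds do not depend on $X$, so they cover arbitrarily fine grids as well as every equilibrium on an infinite set.

Fix an equilibrium. Let $L_k(x)$ be the distribution of $w^T$ when $k$ rounds remain and the status quo is $x$, so that $L_0(x)$ is the point mass at $x$. With $k+1$ rounds remaining, the proposals that pass against $x$ form the set
\[
W_k(x)=\big\{y\in X: F\{\theta:u_\theta(L_k(y))\ge u_\theta(L_k(x))\}\ge\tfrac12\big\}.
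\]
We have $x\in W_k(x)$, and for any $x,y$, either $x\in W_k(y)$ or $y\in W_k(x)$. The random winner $Y$ of that round satisfies
\begin{equation}\label{eq:rec}
Y\in W_k(x),\qquad L_{k+1}(x)=\E\,L_k(Y).
\end{equation}
If the proposer is drawn from $F$ and has type $\theta$, then almost surely
\begin{equation}\label{eq:opt}
u_\theta(L_k(Y))\ge u_\theta(L_k(\xi))\qquad\text{for all }\xi\in W_k(x).
\end{equation}

Let $\mu_k(x)$ be the mean of $L_k(x)$, let $s_k(x)=\int|w|^2\,dL_k(x)$, and let $S_k=\sup_x s_k(x)$. Then $|\mu_k(x)|^2\le s_k(x)\le1$. By \eqref{eq:rec}, $S_k$ is nonincreasing, so
\begin{equation}\label{eq:mono}
\E|w^T-c|^2\le S_T\le S_t\qquad\text{for all }t\le T.
\end{equation}
With quadratic utilities, $u_\theta(L_k(x))=2\theta\cdot\mu_k(x)-s_k(x)-|\theta|^2$, and \eqref{eq:opt} becomes
\begin{equation}\label{eq:optq}
s_k(Y)-s_k(\xi)\le2\theta\cdot(\mu_k(Y)-\mu_k(\xi))\qquad\text{for all }\xi\in W_k(x).
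\end{equation}
The first lemma bounds the outward drift. It also shows that a low-risk proposal is always available, even one that passes against two given alternatives.

\begin{lemma}\label{lem:step}
Under Assumption~\ref{a:yolk}, the following hold for all $k$ and all $x,y\in X$.
\begin{enumerate}
\item[(i)] If $y\in W_k(x)$, then $s_k(y)-s_k(x)\le2r|\mu_k(y)-\mu_k(x)|$ and $\sqrt{s_k(y)}\le\sqrt{s_k(x)}+2r$.
\item[(ii)] $s_k(c)\le4r^2k^2$, and some $\xi\in W_k(x)$ has $s_k(\xi)\le4r^2(k+1)^2$.
\item[(iii)] Some $\xi\in W_k(x)\cap W_k(y)$ has $s_k(\xi)\le\inf_X s_k+9r\sqrt{S_k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:step}.
\end{proof}

\section{Equilibrium Outcomes and Implementation}

The upper bounds in this section hold for every equilibrium and every initial status quo. The first involves neither the dimension nor the number of voters.

\begin{theorem}\label{thm:free}
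Under Assumption~\ref{a:yolk},
\[
\E|w^T-c|^2\le\max\left\{\frac{200}{\gamma T},\ 400\Big(\frac r\gamma\Big)^{2/3}\right\}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:free}.
\end{proof}

At least half of the possible proposers gain almost nothing from the direction in which the continuation lottery is biased. Such a proposer either chooses a low-risk lottery or moves the mean a long way. The first choice lowers risk directly. The second spreads out the means that are averaged in \eqref{eq:rec}, and so lowers the bias one round earlier. After $t$ rounds of backward induction, this reduces the squared error to order $1/t$, while the drift contributes order $r^2t^2$. By \eqref{eq:mono}, we may use the best $t\le T$.

In a fixed dimension, averaging works at a geometric rate. The rate is uniform over electorates, including those that are concentrated near a subspace or spread over many scales.

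\begin{theorem}\label{thm:dim}
There are universal constants $C,C'$ such that, under Assumption~\ref{a:yolk} and for all $1\le t\le T$,
\[
\E|w^T-c|^2\le C\max\big\{d\,e^{-\gamma t/(Cd)},\ r^2(t^2+d^3)\big\}.
\]
In particular, if $0<r\le\frac12$ and $T\ge C'(d/\gamma)\log(1/r)$, then
\[
\big(\E|w^T-c|^2\big)^{1/2}\le C'r\Big(\frac d\gamma\log\frac1r+d^{3/2}\Big).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:dim}.
\end{proof}

The proof encloses all differences between continuation means in an ellipsoid. If enough voters care little about these differences, they propose low-risk lotteries and $S_k$ falls. Otherwise the proposers pull in approximately opposite directions, and the ellipsoid loses volume.

The next theorem shows that neither bound can be improved, even without a chair.

\begin{theorem}\label{thm:low}
Let $\gamma=1$. In each case below, there are a finite electorate and a finite set $X$ that satisfy Assumption~\ref{a:yolk} with the given $r$ and have the stated property.
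\begin{enumerate}
\item[(i)] Let $d\ge5$, and let $r>0$ be sufficiently small given $d$. For every $T\ge d\log(1/r)$, there is an equilibrium in which, from every status quo, $|w^T-c|\ge\frac1{200}\,d\,r\log(1/r)$ with probability at least $0.99$.
\item[(ii)] Let $r>0$ be sufficiently small. The dimension is at most $r^{-2/3}$, and for every $T\ge r^{-2/3}$, there is an equilibrium in which, from every status quo, $|w^T-c|\ge\frac1{200}\,r^{1/3}$ with probability at least $0.99$.
\item[(iii)] Let $r=0$, $d\ge2$ and $T\ge1$. For some equilibrium and some status quo, $\E|w^T-c|^2\ge e^{-4T/d}/(2d)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:low}.
\end{proof}

Hence the worst long-run error of VRP is $\Theta(d\,r\log(1/r))$ as $r\to0$ for each $d\ge5$, with constants independent of $d$. The worst error over all dimensions is $\Theta(r^{1/3})$. Since the uncovered set lies within $4r$ of $c$, part~(i) also shows that VRP can miss it by an unbounded multiple of $r$. Part~(iii) shows that the exponent of order $T/d$ in Theorem~\ref{thm:dim} is correct and, with $d=T$, that the rate $1/T$ in Theorem~\ref{thm:free} is correct too. In particular, no fixed number of rounds implements the Condorcet winner in general.

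Large assemblies drawn from a balanced population have small yolks; see \citet{Tovey}. Theorem~\ref{thm:dim} therefore applies to them, although they typically have no Condorcet winner.

\begin{corollary}
Fix $d$ and $\gamma$. Let $X$ and the support of a distribution $F_0$ lie in the unit ball around $c\in X$. Suppose that there are $a,b_0>0$ with $F_0\{e\cdot(\theta-c)\ge b\}\le\frac12-ab$ for all unit vectors $e$ and all $b\in[0,b_0]$. Draw $n$ peaks independently from $F_0$, and let $T\ge C'(d/\gamma)\log n$. Then the root mean squared distance of $w^T$ from $c$ is $O_P(n^{-1/2}\log n)$, uniformly over equilibria, status quos and such $T$.
\end{corollary}
\begin{proof}
Half-spaces form a Vapnik--Chervonenkis class. Hence the largest discrepancy $\Delta_n$ between the empirical distribution and $F_0$ over half-spaces is $O_P(n^{-1/2})$ \citep{Dudley}. Put $r=n^{-1/2}+\Delta_n/a$. With probability tending to one, $r\le\min\{b_0,\frac12\}$, and then Assumption~\ref{a:yolk} holds. Apply Theorem~\ref{thm:dim}, using $\log(1/r)\le\log n$.
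\end{proof}

Finally, we drop quadratic utility. Types now belong to an arbitrary probability space, and utilities are jointly measurable.

\begin{assumption}\label{a:gen}
We have $c\in X\subseteq Z$, where $Z$ is a compact convex subset of the unit ball around $c$. There are $\Lambda$-Lipschitz functions $v_\theta:Z\to\R$ such that each $v_\theta(x)+|x|^2$ is concave and
\[
F\{\theta:v_\theta(x)\ge v_\theta(c)\}<\tfrac12\qquad\text{for every }x\in Z\setminus\{c\}.
\]
The actual utilities satisfy $|u_\theta-v_\theta|\le\zeta$ on $X$.
\end{assumption}

Thus $c$ is the Condorcet winner of a strongly concave reference profile, with curvature normalized to one. If $\zeta>0$, the actual utilities need not be concave and need not admit a Condorcet winner.

\begin{theorem}\label{thm:gen}
Let Assumption~\ref{a:gen} hold.
\begin{enumerate}
\item[(i)] If $\zeta=0$, then $\E|w^T-c|^2\le50(\Lambda+2)^2/(\gamma T)$.
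\item[(ii)] For every $\delta>0$, there are $\zeta_0>0$ and $T_0$, depending only on $\delta$, $\Lambda$ and $\gamma$, such that $\E|w^T-c|^2\le\delta$ whenever $\zeta\le\zeta_0$ and $T\ge T_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:gen}.
\end{proof}

Part~(ii) contrasts with the chaos theorem. There, an arbitrarily small perturbation makes every policy reachable by a sufficiently long agenda. Here, one tolerance $\zeta_0$ works for all long horizons.

\section{Discussion and Outlook}

Random recognition gives a median voter theorem that degrades gradually when the median ceases to exist. The designer needs no information about the location of the center. With quadratic utilities, the loss from majority cycles is controlled by the radius of the yolk, and we have identified its worst-case order both in a fixed dimension $d\ge5$ and over all dimensions.

Several questions remain. We have not optimized the constants, and we do not know whether the term $d^{3/2}r$ is needed for intermediate dimensions. The examples in Theorem~\ref{thm:low} use finite policy sets and a particular way of resolving proposers' indifference. A bound of order $r$ may still hold in dimensions two to four, or for convex policy sets and well-spread electorates. Finally, we keep the assumption that the distribution of preferences is commonly known. Without it, proposals and votes also carry information, and our arguments do not cover that case.

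\section*{Notation}
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{Symbol} & \textbf{Meaning}\\
\midrule
$X$, $F$ & Feasible policies and distribution of types\\
$c$, $r$ & Center (the origin) and radius of a ball meeting all median hyperplanes\\
$\gamma$ & Probability that the proposer is drawn by lot\\
$T$, $w^T$ & Number of rounds and implemented policy\\
$L_k(x)$ & Lottery over $w^T$ with $k$ rounds left and status quo $x$\\
$\mu_k(x)$, $s_k(x)$ & Mean of $L_k(x)$ and its second moment about $c$\\
$S_k$, $P_k$ & Suprema of $s_k$ and of $s_k+|\mu_k|^2$\\
$W_k(x)$, $Y$ & Passing proposals and random winner with $k+1$ rounds left\\
$|v|_A$, $A\succeq B$ & $(v^\top Av)^{1/2}$; $A-B$ is positive semidefinite\\
$z_+$, $z_-$ & $\max\{z,0\}$ and $\max\{-z,0\}$\\
\bottomrule
\end{tabular}
\end{center}

\appendix

\section{Appendix: Proof of Lemma~\ref{lem:step}}\label{app:step}

\textbf{Part (i).} If $y\in W_k(x)$, at least half of the voters satisfy $2\theta\cdot(\mu_k(y)-\mu_k(x))\ge s_k(y)-s_k(x)$. The first inequality follows from \eqref{eq:yolk}. The second follows from the first and $|\mu_k(y)-\mu_k(x)|\le\sqrt{s_k(y)}+\sqrt{s_k(x)}$.

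\medskip\noindent
\textbf{Part (ii).} By (i) and \eqref{eq:rec}, $\sqrt{s_{k+1}(c)}\le\sqrt{s_k(c)}+2r$, and $s_0(c)=0$. This gives the first claim. If $c\in W_k(x)$, take $\xi=c$. Otherwise $x\in W_k(c)$, and $\xi=x$ works by (i).

\medskip\noindent
\textbf{Part (iii).} Choose $z$ with $s_k(z)\le\inf s_k+r\sqrt{S_k}$. If $r\sqrt{S_k}=0$, then $z=c$ has this property by (ii). Name the two alternatives so that $x\in W_k(y)$. If $z\in W_k(x)\cap W_k(y)$, take $\xi=z$. Otherwise $x\in W_k(z)$ or $y\in W_k(z)$, so $x$ is reached from $z$ in at most two majority steps. By (i), each step raises $s_k$ by at most $4r\sqrt{S_k}$. Take $\xi=x$. \qed

\section{Appendix: Proof of Theorem~\ref{thm:free}}\label{app:free}

Let $\Phi_k=s_k+|\mu_k|^2$ and $P_k=\sup_X\Phi_k$. Then $s_k\le\Phi_k\le2s_k$ and $P_k\le2$. For a status quo $x$ and the winner $Y$ in \eqref{eq:rec}, put $D=|\mu_k(Y)-\mu_{k+1}(x)|$. Since $\mu_{k+1}(x)=\E\mu_k(Y)$,
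\begin{equation}\label{eq:var}
\Phi_{k+1}(x)=\E\big[\Phi_k(Y)-D^2\big].
\end{equation}
In particular, $P_k$ is nonincreasing. The next lemma does not use the form of the utilities.

\begin{lemma}\label{lem:desc}
Let $b\ge1$. Suppose that for every $k<t$ and every $x$, the inequality $s_k(Y)\le P_k/4+bD$ holds with probability at least $\gamma/2$. Then $P_t\le50b^2/(\gamma t)$.
\end{lemma}
\begin{proof}
Write $P=P_k$, and consider the event on which the inequality holds. If $D\ge P/(5b)$, then $\Phi_k(Y)-D^2\le P-P^2/(25b^2)$. If $D<P/(5b)$, then
\[
\Phi_k(Y)\le P/2+2bD\le P-P/10\le P-P^2/(25b^2),
\]
because $P\le2$. Off the event, $\Phi_k(Y)-D^2\le P$. By \eqref{eq:var}, $P_{k+1}\le P_k-\gamma P_k^2/(50b^2)$. If $P_t>0$, it follows that $1/P_{k+1}\ge1/P_k+\gamma/(50b^2)$ for all $k<t$. Summing proves the lemma.
\end{proof}

We claim that for every $1\le t\le T$,
\begin{equation}\label{eq:free}
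P_t\le\max\{200/(\gamma t),\ 400r^2t^2\}.
\end{equation}
Suppose that $P_t>400r^2t^2$, and fix $k<t$ and $x$. Take $\xi\in W_k(x)$ from Lemma~\ref{lem:step}(ii), so that $s_k(\xi)\le4r^2t^2\le P_k/100$. Let $e=\mu_{k+1}(x)-\mu_k(\xi)$, and note that $|e|\le2\sqrt{P_k}$. By \eqref{eq:yolk}, with probability at least $\gamma/2$ the proposer is drawn from $F$ and satisfies $\theta\cdot e\le r|e|$. On this event, \eqref{eq:optq} and $|\theta|\le1$ give
\[
s_k(Y)\le s_k(\xi)+2r|e|+2D\le\frac{P_k}{100}+4r\sqrt{P_k}+2D\le\frac{P_k}4+2D,
\]
since $r\le\sqrt{P_k}/20$. Lemma~\ref{lem:desc} with $b=2$ proves \eqref{eq:free}.

If $r=0$, take $t=T$. Otherwise let $t_0=(\gamma r^2)^{-1/3}\ge1$ and $t=\min\{T,\lfloor t_0\rfloor\}$. Both $400r^2t^2$ and $200/(\gamma\lfloor t_0\rfloor)$ are at most $400(r/\gamma)^{2/3}$. The theorem follows from \eqref{eq:mono} and $S_t\le P_t$. \qed

\section{Appendix: Proof of Theorem~\ref{thm:dim}}\label{app:dim}

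We first show that if no half-space bounded away from the origin contains a majority, then the two sides of every direction carry comparable second moments.

\begin{lemma}\label{lem:sym}
There is a universal constant $C_0\ge1$ with the following property. Let $\nu$ be a measure of total mass $1-p\in[0,1]$ on the unit sphere of $\R^d$, and let $\eta\in[0,\frac12]$. Suppose that $\nu\{a:a\cdot e>\eta|e|\}\le\frac12$ for every $e\in\R^d$. Then, whenever $|v|\le1$,
\[
\int(a\cdot v)^2\,d\nu\le C_0\int(a\cdot v)_-^2\,d\nu+C_0\big(p+\eta\sqrt d\,\big).
\]
\end{lemma}
\begin{proof}
Let $m(e)=\nu\{|a\cdot e|\le\eta|e|\}$. The set $\{a\cdot e<-\eta|e|\}$ has mass at least $\frac12-p-m(e)$. Hence $\int\operatorname{sign}(a\cdot e)\,d\nu\le2m(e)+p$. Applying this to $-e$ as well,
\begin{equation}\label{eq:sign}
\Big|\int\operatorname{sign}(a\cdot e)\,d\nu\Big|\le2m(e)+p.
\end{equation}
Let $e$ be Gaussian with mean $\lambda v$ and identity covariance, where $\lambda>0$. For a unit vector $a$, the component $e_\perp$ of $e$ orthogonal to $a$ is independent of $a\cdot e$. The event $|a\cdot e|\le\eta|e|$ implies $|a\cdot e|\le2\eta|e_\perp|$. The density of $a\cdot e$ is at most $\frac12$, so this event has probability at most $2\eta\,\E|e_\perp|\le2\eta(\lambda+\sqrt d)$. Let $\psi(z)=\E\operatorname{sign}(z+G)$ for a standard normal $G$. Averaging \eqref{eq:sign} gives
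\begin{equation}\label{eq:psi}
\Big|\int\psi(\lambda\,a\cdot v)\,d\nu\Big|\le p+4\eta(\lambda+\sqrt d).
\end{equation}

The function $\psi$ is smooth, odd, bounded, and strictly concave on $[0,\infty)$. Hence $\varphi(y)=2\psi(y)-\psi(2y)$ is odd, bounded, positive for $y>0$, and $O(y^3)$ at zero. Define the odd function
\[
\chi(z)=\int_1^\infty\varphi(\lambda z)\lambda^{-3}\,d\lambda .
\]
For $z>0$, we have $\chi(z)=z^2\int_z^\infty\varphi(y)y^{-3}\,dy$. Thus $c_-z^2\le\chi(z)\le c_+z^2$ on $[0,1]$, where
\[
c_-=\int_1^\infty\varphi(y)y^{-3}\,dy>0,\qquad c_+=\int_0^\infty\varphi(y)y^{-3}\,dy<\infty .
\]
By \eqref{eq:psi},
\[
\int\chi(a\cdot v)\,d\nu\le\int_1^\infty\big(3p+16\eta\lambda+12\eta\sqrt d\,\big)\lambda^{-3}\,d\lambda\le22\big(p+\eta\sqrt d\,\big).
\]
Therefore $c_-\int(a\cdot v)_+^2\,d\nu\le c_+\int(a\cdot v)_-^2\,d\nu+22(p+\eta\sqrt d)$, which proves the lemma.
\end{proof}

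Fix the constants
\[
c_1=\frac1{4C_0},\qquad\beta=\frac{c_1}{320},\qquad K=\frac{512}{\beta^2},\qquad\kappa=\frac{10\gamma\beta}d=\frac{\gamma c_1}{32d}.
\]
Let $\tau=S_t$, and suppose that $\tau>Kr^2(t^2+d^3)$. By \eqref{eq:mono}, it suffices to prove that
\begin{equation}\label{eq:goal}
\tau\le8196\,d\,e^{-\gamma\beta t/(5d)}.
\end{equation}
For $k=0,\dots,t$, we construct numbers $\Sigma_k$ and positive definite matrices $A_k$ such that
\begin{equation}\label{eq:inv}
S_k\le\Sigma_k\le1,\qquad A_k\succeq\frac I{8\Sigma_k},\qquad|\mu_k(x)-\mu_k(y)|_{A_k}\le1\ \text{ for all }x,y.
\end{equation}
Start with $\Sigma_0=1$ and $A_0=I/4$. Given $\Sigma=\Sigma_k$ and $A=A_k$ with $k<t$, note that $\Sigma\ge\tau$. Let $\omega(\theta)=|\theta|_{A^{-1}}$. By \eqref{eq:inv},
\[
|\theta\cdot(\mu_k(x)-\mu_k(y))|\le\omega(\theta)\qquad\text{for all }x,y.
\]
Call a type \emph{near} if $\omega(\theta)\le\Sigma/8$, and \emph{far} otherwise. Let $p$ be the mass of the near types. In each of two cases, we define $\Sigma_{k+1}$ and an auxiliary matrix $\bar A$.

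\medskip\noindent
\textbf{Case 1: $p\ge\beta/d$.} For any $x$, Lemma~\ref{lem:step}(ii) and (iii) provide $\xi\in W_k(x)$ with
\[
s_k(\xi)\le4r^2t^2+9r\sqrt\Sigma\le\big(4/K+9/\sqrt K\,\big)\Sigma\le\Sigma/4 .
\]
By \eqref{eq:optq}, a near proposer induces $s_k(Y)\le s_k(\xi)+2\omega(\theta)\le\Sigma/2$. Hence $S_{k+1}\le(1-\gamma p/2)\Sigma$. Set
\[
\Sigma_{k+1}=\Big(1-\frac{\gamma\beta}{2d}\Big)\Sigma,\qquad\bar A=A .
\]
By \eqref{eq:rec} and convexity, $|\mu_{k+1}(x)-\mu_{k+1}(y)|_{\bar A}\le1$ for all $x,y$.

\medskip\noindent
\textbf{Case 2: $p<\beta/d$.} For a far type, let $a(\theta)=A^{-1/2}\theta/\omega(\theta)$, which is a unit vector. Let $\nu$ be the image under $a(\cdot)$ of the restriction of $F$ to the far types. Put
\[
B=\int_{\text{far}}\frac{\theta\theta^\top}{\omega(\theta)^2}\,dF,\qquad\eta=r\sqrt{512/\Sigma}.
\]
Then $\operatorname{tr}(A^{-1}B)=1-p\ge\frac12$ and $B\preceq64\,I/\tau^2$. The choice of $K$ gives $\eta\sqrt d\le\beta/d$.

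We check the hypothesis of Lemma~\ref{lem:sym}. If $\theta$ is far and $a(\theta)\cdot e>\eta|e|$, then
\[
\theta\cdot A^{-1/2}e>\frac{\eta\Sigma}8|e|=r\sqrt{8\Sigma}\,|e|\ge r|A^{-1/2}e|,
\]
by \eqref{eq:inv}. By \eqref{eq:yolk}, these types have mass at most $\frac12$.

Now fix $x,y\in X$, and take $\xi\in W_k(x)\cap W_k(y)$ from Lemma~\ref{lem:step}(iii). Let $Y_x$ and $Y_y$ be independent copies of the winners at $x$ and $y$. Define
\[
v_x=A^{1/2}(\mu_{k+1}(x)-\mu_k(\xi)),\qquad D_x=|\mu_k(Y_x)-\mu_{k+1}(x)|_A,\qquad V_x=\E D_x^2,
\]
and likewise for $y$. By convexity, $|v_x|\le1$. Since $s_k(Y_x)-s_k(\xi)\ge-9r\sqrt\Sigma$, inequality \eqref{eq:optq} shows that for a far proposer
\[
a(\theta)\cdot A^{1/2}(\mu_k(Y_x)-\mu_k(\xi))\ge-\frac{36r}{\sqrt\Sigma}\ge-2\eta .
\]
Hence $(a(\theta)\cdot v_x)_-\le D_x+2\eta$. Squaring and taking expectations gives
\[
\gamma\int(a\cdot v_x)_-^2\,d\nu\le2V_x+8\gamma\eta^2 .
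\]
By Lemma~\ref{lem:sym} and $8\eta^2\le4\eta\sqrt d$,
\[
\gamma\int(a\cdot v_x)^2\,d\nu\le2C_0V_x+5\gamma C_0\big(p+\eta\sqrt d\,\big)\le C_0(2V_x+\kappa).
\]
The same holds for $y$. Let $\Delta=\mu_{k+1}(x)-\mu_{k+1}(y)$. Then $|\Delta|_B^2=\int(a\cdot(v_x-v_y))^2\,d\nu$, and so
\[
\gamma c_1|\Delta|_B^2\le V_x+V_y+\kappa .
\]
On the other hand, independence and \eqref{eq:inv} give
\[
|\Delta|_A^2+V_x+V_y=\E|\mu_k(Y_x)-\mu_k(Y_y)|_A^2\le1 .
\]
Combining the two, $|\Delta|_A^2+\gamma c_1|\Delta|_B^2\le1+\kappa$. Set
\[
\Sigma_{k+1}=\Sigma,\qquad\bar A=(1-\kappa)(A+\gamma c_1B).
\]
Again $S_{k+1}\le\Sigma_{k+1}$, and $|\mu_{k+1}(x)-\mu_{k+1}(y)|_{\bar A}\le1$ for all $x,y$.

\medskip\noindent
\textbf{The update.} In both cases, $\bar A\succeq(1-\kappa)I/(8\Sigma_{k+1})$. Define
\[
A_{k+1}=(1-\kappa)\bar A+\frac{\kappa}{4\Sigma_{k+1}}I .
\]
The second condition in \eqref{eq:inv} holds at $k+1$ because $(1-\kappa)^2+2\kappa\ge1$. The third holds because $|\mu_{k+1}(x)-\mu_{k+1}(y)|^2\le4\Sigma_{k+1}$.

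\medskip\noindent
\textbf{Counting the steps.} Let $n_1$ and $n_2$ be the numbers of steps in the two cases, so that $n_1+n_2=t$. Since $\Sigma_t\ge\tau$,
\[
n_1\le\frac{2d}{\gamma\beta}\log\frac1\tau .
\]
In Case 1, $A_{k+1}\succeq(1-\kappa)^2A_k$. Thus $\log\det A_k$ falls by at most $4d\kappa=\gamma c_1/8$. In Case 2, $A_{k+1}\succeq(1-\kappa)^2(A_k+\gamma c_1B)$, and
\[
\det(I+\gamma c_1A_k^{-1}B)\ge1+\gamma c_1\operatorname{tr}(A_k^{-1}B)\ge1+\gamma c_1/2\ge e^{\gamma c_1/4}.
\]
Thus $\log\det A_k$ rises by at least $\gamma c_1/8$. In both cases, the operator norms satisfy
\[
\|A_{k+1}\|\le(1-\kappa)\|A_k\|+\frac{64\gamma c_1}{\tau^2}+\frac\kappa{4\tau}\le(1-\kappa)\|A_k\|+\kappa\,\frac{2049\,d}{\tau^2}.
\]
Hence $\|A_t\|\le2049\,d/\tau^2$. Comparing $\det A_t$ with $\det A_0=4^{-d}$ yields
\[
\frac{\gamma c_1}8(n_2-n_1)\le d\log\frac{8196\,d}{\tau^2}.
\]
Therefore
\[
t=2n_1+(n_2-n_1)\le\frac{5d}{\gamma\beta}\log\frac{8196\,d}\tau,
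\]
which is \eqref{eq:goal}. This proves the first statement of the theorem. For the second, take $t=\lceil2C(d/\gamma)\log(1/r)\rceil$, so that $d\,e^{-\gamma t/(Cd)}\le dr^2$. \qed

\section{Appendix: Proof of Theorem~\ref{thm:low}}\label{app:low}

Throughout, we omit the term $-|\theta|^2$, so that type $\theta$ values a lottery with mean $\mu$ and second moment $s$ at $2\theta\cdot\mu-s$. Parts (i) and (ii) follow from one construction.

\begin{lemma}\label{lem:ladder}
Let $m,M\ge2$ be integers, and let $r>0$ satisfy
\begin{equation}\label{eq:cond}
\tfrac32\,m(M+1)^2r^2e^{4M/m}\le1 .
\end{equation}
There are a finite electorate and a finite set $X$ in $\R^{m+3}$ that satisfy Assumption~\ref{a:yolk} and have the following property. For every $T\ge M$, there is an equilibrium in which, from every status quo, $|w^T-c|\ge rM/16$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
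The alternatives will be arranged in levels, and each round will move the outcome up by one level. We work around an auxiliary origin, about which all moments are taken, and choose $c$ at the end. Put
\[
\varrho=r/2,\qquad N=6M+6,\qquad\lambda=1-1/m,\qquad b=\lambda^{-M}\le e^{2M/m}.
\]
Write $\R^{m+3}=\R^2\times\R\times\R^m$.

\medskip\noindent
\emph{The electorate.} Let $f_0,f_1,f_2$ be unit vectors in the first factor that sum to zero. Let $e_1,\dots,e_m$ be the standard basis of the last factor. There are three \emph{central} types $\varrho f_i$, each of mass $\varepsilon$, and $2m$ \emph{outer} types $\pm e_j$, each of mass $(1-3\varepsilon)/(2m)$. Here $\varepsilon>0$ is small and rational, so the electorate is finite. Constants in $O(\varepsilon)$ may depend on $m$, $M$ and $r$.

A closed half-space at distance more than $\varrho$ from the origin contains no central type and at most one type of each outer pair. Its mass is therefore below $\frac12$.

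\medskip\noindent
\emph{The alternatives.} For $n=6,\dots,N$, let $h_n=\varrho^2n(n-3)/12$. Let $[n]\in\{0,1,2\}$ be the residue of $n$ modulo $3$. Define $y_n\in\R^2$ by
\[
f_i\cdot y_n=\frac{\varrho n}8\big([n-i]-1\big),\qquad i=0,1,2.
\]
The right-hand sides sum to zero, so $y_n$ exists, and $|y_n|^2=\varrho^2n^2/48\le h_n/2$. By \eqref{eq:cond}, $mb^2h_n\le\frac12$. We may thus choose $z_n\ge0$ such that the alternatives
\[
x(n,\sigma)=(y_n,\ z_n,\ b\,h_n\sigma),\qquad\sigma\in\{-1,1\}^m,
\]
satisfy $|x(n,\sigma)|^2=h_n\le1$. These form $X$, and $n$ is the \emph{level} of $x(n,\sigma)$.

Central type $i$ values level $n$ at $-\frac{\varrho^2}{12}g_i(n)$, where $g_i(n)=n^2-3n[n-i]$. As $i$ varies, the increments $g_i(n+1)-g_i(n)$ are $-n-2$, $-n-5$ and $8n+1$. The increments $g_i(n+2)-g_i(n)$ are $-2n-8$, $7n+4$ and $7n-2$. The increment over three levels is at least $6n-9$. Over $j\ge4$ levels, it is at least $(2j-6)n+j(j-6)\ge2n-8$. Consequently:
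\begin{enumerate}
\item[(a)] two central types strictly prefer level $n+1$ to level $n$;
\item[(b)] two central types strictly prefer level $n$ to level $n+2$;
\item[(c)] all three strictly prefer level $n$ to every level $n+j$ with $j\ge3$.
\end{enumerate}

The values of the three central types sum to $-3s$, and those of an outer pair sum to $-2s$. Hence, if all central types strictly prefer one lottery to another, then so does at least one type of each pair, and thus a strict majority. If all central types are indifferent, then each lottery is weakly preferred by a majority. If each outer pair is strictly split, the three central types decide the vote.

\medskip\noindent
\emph{The induction.} Let $H_k=N-5k$. Call $n$ \emph{regular at $k$} if $n+k<H_k$. For $k=0,\dots,M$, we construct equilibrium play in the last $k$ rounds with two properties.
\begin{enumerate}
\item[(R)] If $n$ is regular at $k$, then $L_k(x(n,\sigma))$ puts mass $1-O(\varepsilon)$ on level $n+k$. Its second moment and the first three coordinates of its mean do not depend on $\sigma$. The last $m$ coordinates of its mean equal $a_k(n)\sigma$, where $a_k(n)=\lambda^kb\,h_{n+k}+O(\varepsilon)$.
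\item[(I)] If $n$ is not regular at $k$, then $L_k(x(n,\sigma))$ puts mass $1-O(\varepsilon)$ on levels at least $H_k$.
\end{enumerate}
Both hold for $k=0$. Suppose that they hold for some $k<M$. Below, ``regular'' means regular at $k$, and $\varepsilon$ is sufficiently small.

Compare the continuation lotteries of two regular indices $n\ne n'$, with any signs. Their second moments differ in absolute value by $|h_{n+k}-h_{n'+k}|+O(\varepsilon)$. Each of the last $m$ coordinates of their means differs by at least $|h_{n+k}-h_{n'+k}|-O(\varepsilon)$, since $\lambda^kb\ge1$. Hence each outer pair is strictly split, and the central types decide the vote, regardless of the signs. A proposal that changes only the signs of a regular status quo always passes.

Among the alternatives with regular index $n'$, the outer type $\pm e_j$ likes best those with $\sigma'_j=\pm1$. She is exactly indifferent between them, and values them at
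\begin{equation}\label{eq:outer}
(2\lambda^kb-1)h_{n'+k}+O(\varepsilon).
\end{equation}
This is strictly increasing in $n'$. We distinguish two kinds of status quo $x(n,\sigma)$.

\medskip\noindent
\textbf{Case 1: $n+k\le H_k-3$.} By (I) and (c), all proposals with irregular index fail. By (a) and (b), the largest index that passes is $n+1$, and the set of passing indices does not depend on any signs. By \eqref{eq:outer}, it is optimal for type $\pm e_j$ to propose $x(n+1,\sigma')$, where $\sigma'$ is $\sigma$ with its $j$th entry set to $\pm1$. Let her do so. Averaged over the outer types, $\sigma'$ has mean $\lambda\sigma$. Let each central type propose her smallest optimal passing index and keep $\sigma$. Central types propose with total probability $3\varepsilon$. Hence $L_{k+1}(x(n,\sigma))$ has the form described in (R), with level $n+k+1$ and $a_{k+1}(n)=\lambda a_k(n+1)+O(\varepsilon)$. This gives (R) if $n$ is regular at $k+1$, and (I) if it is not.

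\medskip\noindent
\textbf{Case 2: $n+k\ge H_k-2$.} Then $n$ is not regular at $k+1$, and $L_k(x(n,\sigma))$ puts mass $1-O(\varepsilon)$ on levels at least $H_k-2$. The index $n^*=H_k-5-k\ge7$ is regular, and by (c) it passes with any signs. By \eqref{eq:outer}, no outer type chooses a winner with index below $n^*$. Whichever optimal proposals are selected, $L_{k+1}(x(n,\sigma))$ thus puts mass $1-O(\varepsilon)$ on levels at least $H_k-5=H_{k+1}$. This gives (I) and completes the induction.

\medskip\noindent
\emph{Conclusion.} Since $H_M=M+6$, every $L_M(x)$ puts mass $1-O(\varepsilon)$ on levels at least $M+6$. Choose $\varepsilon$ so that this mass is at least $0.99$. Complete the equilibrium in earlier rounds by backward induction. By \eqref{eq:rec}, the same bound holds for $L_T(x)$ whenever $T\ge M$.

Let $c$ be any alternative at level $6$, so that $|c|=\varrho\sqrt{3/2}$. Every alternative at level $M+6$ or higher is at distance at least
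\[
\varrho(M+4)/\sqrt{12}-\varrho\sqrt{3/2}\ \ge\ \varrho M/4
\]
from $c$. All peaks and alternatives lie within distance $2$ of $c$, and the ball of radius $4\varrho$ around $c$ contains the ball of radius $\varrho$ around the origin. Scaling all distances by $\frac12$ leaves the equilibrium unchanged. It gives Assumption~\ref{a:yolk} with $r=2\varrho$, and the distance bound $\varrho M/8=rM/16$.
\end{proof}

\noindent
\textbf{Part (i).} Take $m=d-3\ge2d/5$ and $M=\lfloor\frac m4\log(1/r)\rfloor$. The left side of \eqref{eq:cond} is at most $\frac32m(M+1)^2r$, which tends to zero with $r$. For small $r$, we also have $M\ge\frac m5\log(1/r)$. Hence $rM/16\ge d\,r\log(1/r)/200$.

\medskip\noindent
\textbf{Part (ii).} Take $m=M=\lfloor r^{-2/3}/10\rfloor$. The left side of \eqref{eq:cond} is at most $6e^4/1000<1$. For small $r$, we have $M\ge r^{-2/3}/12$ and $m+3\le r^{-2/3}$. Hence $rM/16\ge r^{1/3}/200$.

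\medskip\noindent
\textbf{Part (iii).} Put mass $\varepsilon$ at $c=0$, and mass $(1-\varepsilon)/(2d)$ at each $\pm e_j\in\R^d$. Let $\lambda=1-1/d$, $a=\lambda^T/d$ and $X=\{0\}\cup\{a\sigma:\sigma\in\{-1,1\}^d\}$. Assumption~\ref{a:yolk} holds with $r=0$, so $s_k(0)=0$ by Lemma~\ref{lem:step}(ii). We construct an equilibrium in which, for $k\le T$,
\[
s_k(a\sigma)=(1-\varepsilon)^kda^2,\qquad\mu_k(a\sigma)=(1-\varepsilon)^k\lambda^ka\sigma .
\]
Suppose that this holds for some $k<T$. Every proposal passes against $a\sigma$, because it is weakly preferred by type $0$ and by at least one type of each pair. Type $0$ optimally proposes $0$. Type $\pm e_j$ optimally sets the $j$th sign to $\pm1$ and keeps the others, since this yields $(1-\varepsilon)^ka(2\lambda^k-\lambda^T)>0$. These proposals give the formulas for $k+1$. Thus $s_T(a\sigma)=(1-\varepsilon)^T\lambda^{2T}/d$, which is at least $e^{-4T/d}/(2d)$ for small rational $\varepsilon$. \qed

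\section{Appendix: Proof of Theorem~\ref{thm:gen}}\label{app:gen}

Place the origin at $c$, and put $b=\Lambda+2$. The function $g_\theta(x)=v_\theta(x)+|x|^2$ is concave and $b$-Lipschitz on $Z$. For $z\in Z$, the set
\[
H(z)=\{\theta:v_\theta(z/8)\le v_\theta(0)\}
\]
has mass greater than $\frac12$. For $\theta\in H(z)$, concavity gives
\[
g_\theta(z)\le8g_\theta(z/8)-7g_\theta(0)\le v_\theta(0)+|z|^2/8 .
\]
Let $L$ be a lottery on $X$ with mean $\mu$ and second moment $s$. By Jensen's inequality, $v_\theta(L)\le g_\theta(\mu)-s$. Therefore
\begin{align}
u_\theta(L)&\le v_\theta(0)+\zeta-s+|z|^2/8+b|\mu-z|&&\text{for }\theta\in H(z),\label{eq:up}\\
u_\theta(L)&\ge v_\theta(0)-\zeta-\Lambda\sqrt s&&\text{for all }\theta.\label{eq:down}
\end{align}

Suppose that $y\in W_k(x)$. Some type in $H(\mu_k(y))$ weakly prefers $L_k(y)$ to $L_k(x)$. For that type, \eqref{eq:up} and \eqref{eq:down} give
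\[
\tfrac78\,s_k(y)\le\Lambda\sqrt{s_k(x)}+2\zeta .
\]
Define a nondecreasing sequence of nonnegative numbers by $\rho_0=0$ and $\rho_{k+1}^2=2(\Lambda\rho_k+2\zeta)$. As in Lemma~\ref{lem:step}(ii), it follows that $s_k(c)\le\rho_k^2$, and that each $W_k(x)$ contains some $\xi$ with $s_k(\xi)\le\rho_{k+1}^2$.

Use $P_k$ and $D$ from Appendix~\ref{app:free}. Let $t\le T$, suppose that $P_t>4\rho_{t+1}^2$, and fix $k<t$ and $x$. With probability at least $\gamma/2$, the proposer is drawn from $F$ and belongs to $H(\mu_{k+1}(x))$. On this event, combine \eqref{eq:opt}, inequality \eqref{eq:up} for $L_k(Y)$, and inequality \eqref{eq:down} for $L_k(\xi)$. This gives
\[
s_k(Y)\le\frac{|\mu_{k+1}(x)|^2}8+bD+\Lambda\rho_{k+1}+2\zeta\le\frac{P_k}8+bD+\frac{\rho_{k+2}^2}2\le\frac{P_k}4+bD .
\]
Lemma~\ref{lem:desc} and \eqref{eq:mono} now show that, for every $1\le t\le T$,
\[
\E|w^T-c|^2\le\max\big\{50b^2/(\gamma t),\ 4\rho_{t+1}^2\big\}.
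\]
If $\zeta=0$, all $\rho_k$ vanish, and $t=T$ proves part~(i). For part~(ii), take $t=T_0=\lceil50b^2/(\gamma\delta)\rceil$. The number $\rho_{T_0+1}$ depends only on $T_0$, $\Lambda$ and $\zeta$, and it decreases to zero with $\zeta$. Choose $\zeta_0$ so that $4\rho_{T_0+1}^2\le\delta$. \qed

\end{document}
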